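\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{nthm}{Theorem}[section]
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{ncor}[nthm]{Corollary}
\theoremstyle{definition}
\newtheorem{ndefn}[nthm]{Definition}
\newtheorem{nremark}[nthm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\sS}{\mathsf S}\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
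\newcommand{\Gm}{\mathbb G_m}\newcommand{\op}{\mathrm{op}}\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[HPD for weighted linear systems with base points]{The fundamental theorem of homological projective duality for weighted linear systems with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the fundamental theorem of homological projective duality for complete intersections of arbitrary positive degrees, in any linear category with a Lefschetz decomposition.
No hypothesis of smoothness, properness, admissibility, moderateness or global generation is needed.

We also allow a residual category, and show that HP duality is then an involution on moderate categories even in the presence of base points: it exchanges the base locus and the residual category.
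The nonlinear HPD theorem extends to weighted linear systems with base points as well.
\end{abstract}
\maketitle

\section{Introduction}
Kuznetsov's homological projective duality \cite{Kuz07} takes a variety over $\PP V$, with a Lefschetz decomposition of its derived category, to a dual category over $\PP V^\vee$.
The fundamental theorem says that orthogonal linear sections of the two sides share a semiorthogonal component, and it describes the remaining components.

Rennemo \cite[Thm.~1.1]{Ren} proved this theorem for linear systems which may have base points.
He did not prove that dualising twice returns the original category, and remarked that the base locus seems to be an obstruction.
The later theories of Perry \cite{Per} and Kuznetsov--Perry \cite{KP} include this duality statement and a nonlinear form of the fundamental theorem, but exclude base points.
In all of these works the equations are sections of a single line bundle.

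In this paper we prove the fundamental theorem, the duality and the nonlinear theorem with base points allowed, and with equations in arbitrary positive powers of the line bundle.

\subsection{Results}
Let $V$ be a graded vector bundle on a quasi-compact, quasi-separated scheme $B$.
We assume that its local coordinates $x_a\in V^\vee$ have weights $d_a>0$ and even cohomological degrees $e_a$.
A \emph{category over $V$} is a module category over $\Perf[V/\Gm]$, and we write $(1)$ for the twist by the standard character.
For example, let $X$ be a scheme or stack with a line bundle $\cL$ and any sections $x_a\in H^0(X,\cL^{d_a})$.
Then $\Perf(X)$, and $D^b(X)$ if $X$ is noetherian, are categories over $V$, with $e_a=0$.

The dual space $V^*$ has coordinates $y_a$ of weight $d_a$ and degree $2-e_a$.
Let $L\subseteq V^\vee$ be a graded subbundle, and let $l$ and $v$ be the sums of the weights of $L$ and of $V^\vee$.
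If $\cD$ is a category over $V$, we write $\cD_{L^\perp}$ for its derived base change to the zero locus $L^\perp\subseteq V$ of $L$.
For a category over $V^*$, a subscript $L$ denotes base change to $L\subseteq V^*$.
The \emph{base locus} of a category is its base change to the origin.
If this vanishes, the category is linear over the weighted projective stack.

\begin{ndefn}\label{def:Lefschetz}
A \emph{Lefschetz structure} on a category $\cD$ over $V$ consists of subcategories $\cA_0\supseteq\cdots\supseteq\cA_n$ and a \emph{residual category} $\cR$, such that there are semiorthogonal decompositions
\[
\cD=\langle\cR,\cA_0,\cA_1(1),\ldots,\cA_n(n)\rangle
=\langle\cA_0,\cR(1),\cA_1(1),\ldots,\cA_n(n)\rangle,
\]
and such that the $\cA_0(i)$, $i\in\ZZ$, generate $\cD$.
It is \emph{moderate} if $n\le v-2$.
We put $\cA_i=\cA_0$ for $i<0$ and $\cA_i=0$ for $i>n$.
\end{ndefn}

For $\cR=0$ this is just a Lefschetz decomposition, with no admissibility condition.
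For an example with a residual category, take any complex Fano manifold with $\omega_X=\cL^{-n-1}$ and put $\cA_0=\cdots=\cA_n=\langle\cO_X\rangle$.
The second decomposition then follows from the first by Serre duality.

To a Lefschetz structure we attach a category $\cD^\vee$ over $V^*$, the HP dual, whose twist we denote by $\cM$.
When $d_a=1$, $e_a=0$ and $\cR=0$, it is the usual HP dual (Prop.~\ref{prop:comparison}).
Our first result is the fundamental theorem.

\begin{nthm}\label{thm:fundamental}
Let $\cD$ be a category over $V$ with a Lefschetz structure.
There are categories $0=\cB_0\subseteq\cB_1\subseteq\cdots$, with $\cB_m/\cB_{m-1}\cong\cA_{m-1}/\cA_m$ and with $\cB_m\cong\cA_0$ for $m>n$, such that for every graded subbundle $L\subseteq V^\vee$ there are semiorthogonal decompositions
\[
\cD_{L^\perp}=\langle\cC_L,\cA_l(l),\ldots,\cA_n(n)\rangle
\]
and
\[
\cD^\vee_L=\langle\cB_1(-(l-2)\cM),\ldots,\cB_{l-2}(-\cM),\cB_{l-1},\cC_L\rangle.
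\]
The category $\cC_L\subseteq\cD_{L^\perp}$ consists of the objects whose push-forward to $\cD$ lies in $\langle\cR,\cA_0,\ldots,\cA_{l-1}(l-1)\rangle$.

If $\cR=0$, the same statements hold for the coherent versions of the dual and of the base changes.
\end{nthm}

Base change is understood in the sense of perfect complexes.
The coherent version, defined in Section \ref{sec:zeroLoci}, takes $D^b(X)$ to $D^b$ of the derived zero locus.
Next comes the duality.

\begin{nthm}\label{thm:duality}
If $\cD$ is moderate, then $\cD^\dagger=(\cD^\vee)^\op$ has a moderate Lefschetz structure with components $\cA_i^\dagger=\cB_{v-1-i}^\op$.
There is an equivalence
\[
(\cD^\dagger)^\dagger\cong\cD
\]
over $V$ which respects the Lefschetz structures.
The residual category of $\cD^\dagger$ is opposite to the base locus of $\cD$, and the base locus of $\cD^\dagger$ is opposite to the residual category of $\cD$.
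\end{nthm}

So base points do not obstruct duality, provided the base locus is treated as a residual category on the dual side.
Finally, the linear space $L$ can be replaced by a second category.

\begin{nthm}\label{thm:nonlinear}
Let $\cD'$ and $\cD''$ be categories over $V'$ and $V''$ with Lefschetz structures.
There is a category $\cJ=\cD'*\cD''$ over $V'\oplus V''$, their join, with a Lefschetz structure for which
\[
\cA_k=\langle\cA'_i\otimes\cA''_j\rangle_{i+j=k-1},
\qquad
\cB_m=\langle\cB'_i\otimes\cB''_j\rangle_{i+j=m}.
\]
If $\cD'$ and $\cD''$ are moderate, then $(\cD'*\cD'')^\dagger\cong\cD'^\dagger*\cD''^\dagger$.

Suppose that $V'=V''=V$ and $\cR'=\cR''=0$, with no moderateness assumption.
Let $\cD'\cap\cD''$ be the base change of $\cJ$ to the diagonal.
Then there are semiorthogonal decompositions
\[
\cD'\cap\cD''=\langle\cC,\cA_v(v),\cA_{v+1}(v+1),\ldots\rangle
\]
and
\[
\cD'^\vee\otimes_{[V^*/\Gm]}(-1)^*\cD''^\vee
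=\langle\cB_1(-(v-2)\cM),\ldots,\cB_{v-1},\cC\rangle.
\]
If the base loci of $\cD'$ and $\cD''$ vanish, then $\cD'\cap\cD''\cong\cD'\otimes_{[V/\Gm]}\cD''$.
\end{nthm}

The hypotheses of the first two theorems are sharp in the following sense.
The weights must be positive: if $d\le0$, the restriction of $\cO(1)$ to the derived zero locus of $0\in H^0(\PP^1,\cO(d))$ is not exceptional.
The bound $n\le v-2$ in Thm.~\ref{thm:duality} cannot be raised, since $\PP V$ has $n=v-1$ and its dual is zero.
Lastly, our construction makes sense for any left admissible $\cA_0$ whose twists generate $\cD$, and Def.~\ref{def:Lefschetz} is then exactly the case $L=0$ of the conclusion of Thm.~\ref{thm:fundamental}.
This is made precise in Section \ref{sec:noLefschetz}, where we also show what remains true without the Lefschetz condition.

\subsection{Outline of the argument}
We replace $\cD$ by a category $\cT$ which plays the role of graded modules on an affine cone over $\cD$.
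It contains a subcategory $\cP$ of perfect modules and a subcategory $\cQ$ of torsion modules, and $\cD=\cT/\cQ$.
Two axioms ensure that $\cT/\cQ$ and $\cT/\cP$ are equivalent to windows in $\cT$, whose intersection is a common semiorthogonal component.

The axioms are preserved by taking opposite categories, zero loci and tensor products.
For the zero locus $\cT^L$, the two quotients are $\cD_{L^\perp}$ and $\cD^\vee_L$, which gives Thm.~\ref{thm:fundamental}.
For $L=V^\vee$, Koszul duality makes the opposite of $\cT^L$ into a cone over $V^*$.
Doing this twice gives the completion of $\cT$ at the origin.
Since the weights are positive, completion does not affect $\cP$ or $\cQ$, which gives Thm.~\ref{thm:duality}.
The join corresponds to the tensor product of cones.

\subsection{Relation to existing work}
In \cite{Ren}, all $d_a$ equal $1$, the residual category is zero, and the $\cA_i$ are saturated subcategories on a smooth, ext finite quotient stack.
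Perry \cite{Per} treats arbitrary categories over $\PP V$, so that $d_a=1$ and the base locus vanishes.
He assumes moderateness, the existence of both a left and a right Lefschetz decomposition, and further admissibility conditions.
We cut the complement of $\cC_L$ in $\cD^\vee_L$ as in \cite{Kuz07,Per}, with the largest piece next to $\cC_L$, whereas \cite{Ren} uses the other order.

The nonlinear theorem for $d_a=1$ and no base points is due to Jiang--Leung--Xie \cite{JLX} and, in Perry's setting, to Kuznetsov--Perry \cite{KP}.
The idea of deducing it from a statement about joins is taken from \cite{KP}, although we construct the join differently.
Carocci--Tur\v{c}inovi\'c \cite{CT} and Jiang--Leung \cite{JL} handle base points by passing to a blow-up or a refined blow-up.
In their duality statements it is this modification that is recovered, while Thm.~\ref{thm:duality} recovers $\cD$ itself.

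Our cones and windows are modelled on Orlov's theorem for graded Gorenstein rings \cite{Orl} (see also \cite{BuS,BrS}), and on the windows of \cite{Seg,HL,BDFIK}.
The idea of placing $\cA_i$ in weight $i$ on the total space of $\cL^\vee$ is Rennemo's.
For complete intersections of mixed degrees in projective space, the relation in Thm.~\ref{thm:fundamental} is known through Orlov's theorem and hybrid models \cite{Seg,BaS}.
The equivalence $\cR\to\cR(1)$ implicit in Def.~\ref{def:Lefschetz} is a form of Kuznetsov's rotation functor \cite{KuzCY}.
Section \ref{sec:Koszul} is a version for linear categories of the Koszul duality in \cite{Isik,Shi}, combined with the description of torsion modules in \cite{DG}.

\subsection{Conventions}
Categories are small, idempotent complete, stable $\infty$-categories, linear over $B$.
Subcategories are full, thick and $B$-linear, quotients are idempotent completed, and $\langle\,\cdot\,\rangle$ denotes the subcategory generated.
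The object $\Hom(M,N)$ lies in $D_{\mathrm{qc}}(B)$.
We usually omit shifts and twists by line bundles from $B$.

Semiorthogonal decompositions have no maps from right to left.
They may be infinite, in which case each object has finitely many non-zero components.

\section{Technical background}
\subsection{Linear categories}
We refer to \cite[Sec.~4.8]{HA} and \cite[Part I]{Per} for the following facts.
A semiorthogonal sequence of subcategories which generates a category is a semiorthogonal decomposition.
Each component is then determined by the others, so it cannot be enlarged without losing semiorthogonality.

A \emph{graded category} is a module over $\Perf(B\times B\Gm)$.
Tensor products of graded categories are taken over $\Perf(B\times B\Gm)$ unless stated otherwise.
They are generated by objects $M'\boxtimes M''$, with $M'(1)\boxtimes M''=M'\boxtimes M''(1)$ and
\begin{equation}\label{eq:Kunneth}
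\Hom(M'\boxtimes M'',N'\boxtimes N'')=\bigoplus_{e\in\ZZ}\Hom(M',N'(e))\otimes\Hom(M'',N''(-e)).
\end{equation}

Put $U=V^\vee$ and $S=\Sym U$, and let $\sS=\Perf[V/\Gm]$ be the category of perfect graded dg $S$-modules.
Tensor products over $\sS$ preserve fully faithful functors, semiorthogonal decompositions and quotients.
A subcategory of a category over $V$ is $\sS$-linear as soon as it is closed under twists.

The opposite of an $\sS$-module is an $\sS$-module through the duality $\sS^\op\cong\sS$.
For a graded category $\cT$, we write $\cT^\circ$ for $\cT^\op$ with all weights negated.
Thus $(1)$ has the same effect on objects of $\cT$ and of $\cT^\circ$.

\subsection{Zero loci}\label{sec:zeroLoci}
Let $\cT$ be a category over $V$, and let $K_L\simeq S/(L)$ be the Koszul algebra of $L\subseteq U$.
The \emph{coherent base change} of $\cT$ to $L^\perp$ is
\[
\cT^L=\Fun_\sS(\Perf K_L,\cT),
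\]
which is the category of $K_L$-modules in $\cT$ \cite[Thm.~4.8.4.1]{HA}.
The forgetful functor $\iota_*\colon\cT^L\to\cT$ is conservative.
It has a left adjoint $\iota^*=K_L\otimes-$ and a right adjoint $\iota^!=K_L^\vee\otimes-=\iota^*(l)$.
The perfect base change $\cT_{L^\perp}=\cT\otimes_\sS\Perf K_L$ is the subcategory of $\cT^L$ generated by $\iota^*\cT$ \cite[Thm.~4.8.4.6]{HA}.
Both base changes commute with taking opposites, since $\Perf K_L$ is self-dual.

Positivity of the weights gives
\begin{equation}\label{eq:Koszul}
\begin{aligned}
\operatorname{cofib}(M\to\iota_*\iota^*M)&\in\langle M(-l),\ldots,M(-1)\rangle,\\
\operatorname{fib}(\iota_*\iota^!M\to M)&\in\langle M(1),\ldots,M(l)\rangle.
\end{aligned}
\end{equation}

\begin{nlemma}\label{lem:bar}
Let $E,F\in\cT^L$.
If $\Hom(\iota_*E,\iota_*F(e))=0$ for all $e>0$, then $\Hom(E,F)\to\Hom(\iota_*E,\iota_*F)$ is an isomorphism.
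\end{nlemma}
\begin{proof}
By the bar resolution, $\Hom(E,F)$ is the limit of a cosimplicial object with terms $\Hom(K_L^{\otimes r}\otimes\iota_*E,\iota_*F)$.
By \eqref{eq:Koszul} and the hypothesis, its codegeneracies are isomorphisms, so it is constant.
\end{proof}

\begin{nlemma}\label{lem:lift}
Let $\cE=\langle\cE_1,\cE_2\rangle$ be a semiorthogonal decomposition of a subcategory of $\cT$, with $\cE$ and $\cE_2$ closed under $(-1)$.
Then $\iota_*^{-1}\cE_1$ maps by an equivalence to the category of $K_L$-modules in $\cE/\cE_2$.
\end{nlemma}
\begin{proof}
The monoidal category $\langle S(-e)\rangle_{e\ge0}$ contains $K_L$ and acts on $\cE$ and on $\cE/\cE_2$.
The quotient functor is linear, and has a fully faithful right adjoint with image $\cE_1$.
This adjunction lifts to $K_L$-modules, compatibly with the forgetful functors \cite[Sec.~7.3.2]{HA}.
Since these are conservative, the lifted counit is invertible, and the lifted unit is invertible exactly on $\iota_*^{-1}\cE_1$.
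\end{proof}

\subsection{Koszul duality}\label{sec:Koszul}
Write $K=K_U$, and let $\check S=\cO_B[y_a]$, where $y_a$ has weight $-d_a$ and degree $2-e_a$.
Let $\Cl$ be the dg algebra over $S\otimes\check S$ generated by two sets of exterior variables $\xi_a$ and $\eta_a$, with
\[
\xi_a\eta_b+\eta_b\xi_a=\delta_{ab},\qquad d\xi_a=x_a,\qquad d\eta_a=y_a.
\]
This does not depend on the local coordinates.
As a complex, $\Cl$ is the tensor product of $K=S[\xi]$ with the Koszul complex $\check S[\eta]\simeq\cO_B$.
Hence $K\to\Cl$ is a quasi-isomorphism of $S$-algebras, and
\[
\cT^U=\Fun_\sS(\Perf\Cl,\cT).
\]
This makes $\cT^U$ linear over $\check S$.
We regard it as a category over $V^*$ with twist $\cM=(-1)$, and define another category over $V^*$ by
\[
\cT^\dagger=(\cT^U)^\circ.
\]
Since $\Cl$ takes direct sums to tensor products, the exterior product of modules is a functor
\begin{equation}\label{eq:exterior}
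\cT'^{\,U'}\otimes\cT''^{\,U''}\to(\cT'\otimes\cT'')^{U'\oplus U''}
\end{equation}
over $V'^*\oplus V''^*$.

\begin{nlemma}\label{lem:transitive}
There is an equivalence $\cT^U\cong(\cT^L)^{U/L}$ which commutes with the forgetful functors to $\cT$ and is linear over the coordinates $y$ that annihilate $L$.
\end{nlemma}
\begin{proof}
Consider the subalgebra of $\Cl$ generated by all $x,\xi$ and by those $y,\eta$ which annihilate $L$.
Its quotient by the $x,\xi$ belonging to $L$ is the algebra $\Cl$ for $U/L$.
The inclusion and the quotient map are quasi-isomorphisms, since locally each only changes a Koszul factor.
Now apply $\Fun_\sS(\Perf(-),\cT)$ and the adjunction for $S\to S/(L)$.
\end{proof}

Let $\sS_0=\langle K(i)\rangle_{i\in\ZZ}\subseteq\sS$ be the category of perfect modules supported at the origin.
The projection $\Gamma\colon\Ind\sS\to\Ind\sS_0$ is local cohomology.
It is given by tensoring with $\Gamma S$ \cite[Thm.~3.3.3]{HPS}, so it also acts on $\Ind\cT$.
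The object $J=\operatorname{cofib}(\Gamma S\to S)$ satisfies $K\otimes J=0$.

\begin{nlemma}\label{lem:doubleDual}
There are equivalences over $V$
\[
\cT^{\dagger\dagger}\cong\Fun_\sS(\sS_0,\cT)\cong\{N\in\Ind\cT\mid J\otimes N=0,\ K\otimes N\in\cT\},
\]
under which the forgetful functor $\cT^{\dagger\dagger}\to\cT^U$ becomes $N\mapsto\iota^!N$.
\end{nlemma}
\begin{proof}
Let $\overline\Cl$ be the opposite algebra of $\Cl$.
Call its generators $\bar x,y,\bar\xi,\bar\eta$, so that $\bar\xi_a\bar\eta_b+\bar\eta_b\bar\xi_a=-\delta_{ab}$.
The definition of $\Cl$ is symmetric in $x$ and $y$, and $\Fun(\cK,\cE^\op)^\op=\Fun(\cK^\op,\cE)$.
Therefore
\[
\cT^{\dagger\dagger}=\Fun_{\check S}(\Perf\overline\Cl,\cT^U)=\Fun_\sS(\Perf(\Cl\otimes_{\check S}\overline\Cl),\cT),
\]
with the linear structure given by $\bar x$.

The elements $\theta_a=\eta_a-\bar\eta_a$ are closed.
Let $A\subseteq\Cl\otimes_{\check S}\overline\Cl$ be generated by $x,\bar x,\xi,\bar\xi,\theta$.
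As a complex the whole algebra is $A\otimes\check S[\eta]$, so the inclusion of $A$ is a quasi-isomorphism.
The elements $\xi_a-\bar\xi_a$ are graded central in $A$, with differentials $x_a-\bar x_a$.
Dividing by both sets of elements gives a quasi-isomorphism $A\to\End_S(K)$, with $\theta_a$ acting as $\partial/\partial\xi_a$.
As $\Perf\End_S(K)=\sS_0$, with $x$ and $\bar x$ acting in the same way, we obtain the first equivalence.

Continuous linear functors $\Ind\sS_0\to\Ind\cT$ are the functors $-\otimes N$ with $J\otimes N=0$.
Such a functor takes $\sS_0$ to $\cT$ if and only if $K\otimes N\in\cT$, which gives the second equivalence.
The forgetful functor restricts along $K\to\End_S(K)$, so it sends $N$ to $\iota^*N$.
This differs from $\iota^!N$ by an invertible object of $\sS$, which we absorb into the first equivalence.
\end{proof}

\section{Proofs}
\subsection{The cones}
A \emph{cone} is a graded category $\cT$ with a subcategory $\cT_{\ge0}$ such that, writing $\cT_{\ge i}=\cT_{\ge0}(i)$, the category $\cT_{\ge1}$ is an admissible subcategory of $\cT_{\ge0}$, and $\cT=\bigcup_i\cT_{\ge i}$.
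Define $\cP_i$ and $\cQ_i$ by the semiorthogonal decompositions
\[
\cT_{\ge i}=\langle\cP_i,\cT_{\ge i+1}\rangle=\langle\cT_{\ge i+1},\cQ_i\rangle.
\]
Thus $\cP_0\cong\cQ_0$.
We write $\cP=\langle\cP_i\rangle_{i\in\ZZ}$, $\cP_{>j}=\langle\cP_i\rangle_{i>j}$ and so on, so that $\cT=\langle\cP_{<i},\cT_{\ge i}\rangle=\langle\cT_{\ge i},\cQ_{<i}\rangle$.
The two \emph{phases} of $\cT$ are
\[
\cT_+=\cT/\cQ,\qquad\cT_-=\cT/\cP.
\]
There are two increasing filtrations
\[
\cF_i={}^\perp\cQ_{>i}\supseteq\cQ_{\le i},\qquad\cG_j=\cP_{>j}^\perp\supseteq\cP_{\le j}.
\]

\begin{ndefn}
A cone is \emph{Lefschetz} if the following hold for all $i,j$.
\begin{itemize}
\item[(L1)] $\cT$ is generated by $\cQ_{>i}$ and $\cF_i$.
\item[(L2)] $\cF_i$ is generated by $\cF_i\cap\cG_j$ and the categories $\cF_i\cap\cP_t$ with $t>j$.
\end{itemize}
\end{ndefn}

In both conditions the generating categories are semiorthogonal.
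Hence (L1) is equivalent to
\begin{equation}\label{eq:L1}
\cT=\textstyle\bigcup_i\cF_i,\qquad\cF_i=\langle\cQ_i,\cF_{i-1}\rangle,
\end{equation}
and, given this, (L2) is equivalent to
\begin{equation}\label{eq:L2}
\cT=\textstyle\bigcup_j\cG_j,\qquad\cF_i\cap\cG_j=\langle\cF_i\cap\cG_{j-1},\cF_i\cap\cP_j\rangle.
\end{equation}

The category $\cT^\circ$ is a cone, with the same objects in $\cT_{\ge0}$.
Passing to it exchanges $\cP$ with $\cQ$, $\cF$ with $\cG$, and the two phases.

\begin{nlemma}\label{lem:opposite}
If $\cT$ is a Lefschetz cone, then so is $\cT^\circ$.
\end{nlemma}
\begin{proof}
Taking the union over $i$ in \eqref{eq:L2} gives $\cG_j=\langle\cG_{j-1},\cP_j\rangle$, so $\cT^\circ$ satisfies (L1).
It remains to show that
\begin{equation}\label{eq:L2op}
\cF_i\cap\cG_j=\langle\cQ_i\cap\cG_j,\cF_{i-1}\cap\cG_j\rangle.
\end{equation}
Let $M\in\cF_i\cap\cG_j$, and take the triangle $N\to M\to q$ with $N\in\cF_{i-1}$ and $q\in\cQ_i$.
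We must show that $N\in\cG_j$.
Suppose $N\in\cG_t$ with $t>j$, and let $p\in\cF_{i-1}\cap\cP_t$ be its component in \eqref{eq:L2}.
We have $\Hom(p,M)=0$ because $M\in\cG_j$, and $\Hom(p,q)=0$ because $p\in\cF_{i-1}$.
So $\Hom(p,p)=\Hom(p,N)=0$, and $N\in\cG_{t-1}$.
Descending induction on $t$ finishes the proof.
\end{proof}

The \emph{perfect part} of a cone is $\cT^\pf=\langle\cP,\cQ\rangle$, and $\cT$ is \emph{perfect} if $\cT=\cT^\pf$.
The perfect part is a cone with the same $\cP_i$ and $\cQ_i$.
It inherits (L1) and (L2), since these decompositions only split off objects of $\cP$ and $\cQ$.
Its phase $\cT^\pf_+$ is the subcategory of $\cT_+$ generated by $\cP$.

\begin{nlemma}\label{lem:perfectParts}
Let $\Phi\colon\cT\to\cT'$ be a graded functor between cones which takes $\cT_{\ge0}$ into $\cT'_{\ge0}$, and takes $\cP_0$ and $\cQ_0$ to generating sets of $\cP'_0$ and $\cQ'_0$.
Suppose that $\Phi$ is an isomorphism on $\Hom(M,N)$ whenever $M$ or $N$ lies in $\cP$.
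Then $\Phi$ induces $\cT^\pf\cong\cT'^{\,\pf}$.
\end{nlemma}
\begin{proof}
It is enough to check that $\Phi$ is an isomorphism on $\Hom(q,N)$ for $q\in\cQ_0$.
Decompose $N$ according to $\cT=\langle\cP_{\le0},\cT_{\ge1}\rangle$.
The hypothesis applies to the first component, and for the second both sides vanish.
\end{proof}

\subsection{The windows}
For a cone $\cT$, put
\[
\cW_+=\cT_{\ge0}\cap\cF_{-1},\qquad\cW_-=\cT_{\ge0}\cap\cG_{-1},\qquad\cC=\cW_+\cap\cW_-.
\]
For $i,m\in\ZZ$, put
\[
\cA_i=\cP_0\cap\cF_{-i-1},\qquad\cB_m=\cQ_0\cap\cG_m.
\]
The $\cA_i$ decrease and the $\cB_m$ increase.
They are the same for $\cT$ and $\cT^\pf$, and passing to $\cT^\circ$ exchanges $\cA_i$ with $\cB_{-i-1}$.

\begin{nprop}\label{prop:windows}
If $\cT$ satisfies \textup{(L1)}, then $\cW_+\to\cT_+$ is an equivalence, and the projection to $\cT_+$ preserves $\Hom(M,N)$ for $M\in\cW_+$ and $N\in\cT_{\ge0}$.

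If $\cT$ is Lefschetz, then there are semiorthogonal decompositions
\begin{align*}
\cT_+\cong\cW_+&=\langle\cC,\cA_0,\cA_1(1),\cA_2(2),\ldots\rangle,\\
\cT_-\cong\cW_-&=\langle\ldots,\cB_{-3}(2),\cB_{-2}(1),\cB_{-1},\cC\rangle,
\end{align*}
and $\cB_m/\cB_{m-1}\cong\cA_{m-1}/\cA_m$ for all $m$.
\end{nprop}
\begin{proof}
Since $\cQ_{\ge0}\subseteq\cT_{\ge0}$, condition (L1) gives $\cT_{\ge0}=\langle\cQ_{\ge0},\cW_+\rangle$.
So $\cT=\langle\cQ_{\ge0},\cW_+,\cQ_{<0}\rangle$, and the first claims follow.

Since $\cP_{\ge0}\subseteq\cT_{\ge0}$, the decomposition (L2) with $i=j=-1$ restricts to the stated decomposition of $\cW_+$.
The claim for $\cW_-$ follows by Lemma \ref{lem:opposite}.

For the last claim, divide $\cF_0\cap\cG_m$ by the subcategory generated by $\cF_0\cap\cG_{m-1}$ and $\cF_{-1}\cap\cG_m$.
By \eqref{eq:L2}, the quotient is $(\cF_0\cap\cP_m)/(\cF_{-1}\cap\cP_m)\cong\cA_{m-1}/\cA_m$.
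By \eqref{eq:L2op}, it is also $\cB_m/\cB_{m-1}$.
\end{proof}

\subsection{Zero loci in a cone}
Let $\cT$ be a cone over $V$, and put $\cT^L_{\ge0}=\iota_*^{-1}\cT_{\ge0}$.
We mark the subcategories attached to $\cT^L$ with a superscript $L$.

\begin{nprop}\label{prop:sections}\leavevmode
\begin{enumerate}
\item The category $\cT^L$ is a cone.
The functors $\iota^!\colon\cP_0\to\cP^L_0$ and $\iota_*\colon\cQ_0^L\to\cQ_0$ are equivalences, and
\[
\cQ_0^L=\iota_*^{-1}\cQ_0,\qquad\cQ^L=\iota_*^{-1}\cQ,\qquad\cG_j^L=\iota_*^{-1}\cG_{j+l}.
\]
Moreover $(\cT^L)^\pf_+\cong(\cT^\pf_+)_{L^\perp}$.
\item If $\cT$ satisfies \textup{(L1)}, then so does $\cT^L$, and we have $\cF_j^L=\iota_*^{-1}\cF_j$ and $(\cT^L)_+\cong(\cT_+)^L$.
\item If $\cT$ is Lefschetz, then so is $\cT^L$, and we have $\cA_i^L=\iota^!\cA_{i+l}$ and $\iota_*\colon\cB_m^L\cong\cB_{m+l}$.
\end{enumerate}
\end{nprop}
\begin{proof}
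(1) Let $p,p'\in\cP_0$.
By \eqref{eq:Koszul}, the counit $\iota_*\iota^!p\to p$ has fibre in $\cT_{\ge1}$.
Hence $\iota^!p\in\cT^L_{\ge0}$ and $\Hom(\iota^!p,\iota^!p')=\Hom(p,p')$.
By adjunction, $\iota^!p$ is right orthogonal to $\cT^L_{\ge1}$.
For $E\in\cT^L_{\ge0}$, the projection $\iota_*E\to p$ to $\cP_0$ gives a map $E\to\iota^!p$.
Its fibre is in $\cT^L_{\ge1}$, because the projection and the counit both have fibre in $\cT_{\ge1}$.
So $\cT^L_{\ge0}=\langle\iota^!\cP_0,\cT^L_{\ge1}\rangle$.

Next apply Lemma \ref{lem:lift} to $\cQ_{\le0}=\langle\cQ_0,\cQ_{<0}\rangle$.
On the quotient the unit $M\to K_L\otimes M$ is invertible, so $\iota_*\colon\iota_*^{-1}\cQ_0\to\cQ_0$ is an equivalence.
Write $\tilde q$ for the lift of an object $q$ of any $\cQ_j$.
For $q\in\cQ_0$ and $E\in\cT^L_{\ge0}$, Lemma \ref{lem:bar} gives $\Hom(\tilde q,E)=\Hom(q,\iota_*E)$.
So $\tilde q$ is left orthogonal to $\cT^L_{\ge1}$, and the $\cQ_0$-component $q\to\iota_*E$ lifts to $\tilde q\to E$.
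This proves $\cT^L_{\ge0}=\langle\cT^L_{\ge1},\iota_*^{-1}\cQ_0\rangle$, so $\cT^L$ is a cone.

The conservative functor $\iota_*$ respects the decompositions $\langle\cT_{\ge i},\cQ_{<i}\rangle$, so $\cQ^L=\iota_*^{-1}\cQ$.
The formula for $\cG^L_j$ follows by adjunction from $\cP^L_t=\iota^*\cP_{t+l}$.

Both $\iota^*$ and $\iota_*$ preserve $\cQ$, so their adjunction descends to the positive phases.
Hence $(\cT^L)_+\to(\cT_+)^L$ is fully faithful on the subcategory generated by $\iota^*\cP$.
This subcategory is $(\cT^L)_+^\pf$, and its image is $(\cT_+^\pf)_{L^\perp}$.

(2) If $\iota_*E\in\cF_j$ and $q\in\cQ_t$ with $t\ge j$, then $\Hom(E,\tilde q)=\Hom(\iota_*E,q)$ by Lemma \ref{lem:bar}.
For $t>j$ this shows that $\iota_*^{-1}\cF_j\subseteq\cF_j^L$.
For $t=j$ it shows that the projection of $\iota_*E$ to $\cQ_j$ lifts, so that $\iota_*^{-1}\cF_j=\langle\cQ^L_j,\iota_*^{-1}\cF_{j-1}\rangle$.
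Thus $\cQ^L_{>j}$ and $\iota_*^{-1}\cF_j$ generate $\cT^L$.
This gives (L1) and the formula for $\cF_j^L$.

In particular $(\cT^L)_+\cong\cW_+^L=\iota_*^{-1}\cW_+$.
Lemma \ref{lem:lift}, applied to $\cF_{-1}=\langle\cW_+,\cQ_{<0}\rangle$, identifies this with $(\cT_+)^L$.

(3) We check \eqref{eq:L2}.
The $\cG^L_j$ exhaust $\cT^L$ by (1).
Let $E\in\cF_i^L\cap\cG_j^L$.
There is a map $p\to\iota_*E$ with $p\in\cF_i\cap\cP_{j+l}$ and cofibre in $\cG_{j+l-1}$.
Since $\cF_i$ is closed under $(-1)$, \eqref{eq:Koszul} gives $\iota^*p\in\cF_i^L\cap\cP^L_j$.
The unit $p\to\iota_*\iota^*p$ also has cofibre in $\cG_{j+l-1}$, so $\iota^*p\to E$ has cofibre in $\cG^L_{j-1}$, as required.

The formula for $\cB_m^L$ follows from (1).
If $p\in\cA_{i+l}$, then $\iota_*\iota^!p\in\cF_{-i-1}$ by \eqref{eq:Koszul}.
Conversely, let $p\in\cP_0$ be such that $\iota_*\iota^!p\in\cF_{-i-1}$.
This object lies in $\cG_l$ and has $\cP_l$-component $p(l)$.
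By \eqref{eq:L2} we get $p(l)\in\cF_{-i-1}$, that is, $p\in\cA_{i+l}$.
\end{proof}

Note that $(\cT^L)^\pf$ depends only on $\cT^\pf$, by (1).

\subsection{The dual cone}
If $\cT$ is a cone over $V$, then $\cT^\dagger=(\cT^U)^\circ$ is a cone over $V^*$.
It is Lefschetz if $\cT$ is, by Prop.~\ref{prop:sections} and Lemma \ref{lem:opposite}.

\begin{nprop}\label{prop:inversion}
For every cone $\cT$ over $V$, the functor $\Gamma\colon\cT\to\cT^{\dagger\dagger}$ induces an equivalence of cones $\cT^\pf\cong(\cT^{\dagger\dagger})^\pf$ over $V$.
If $\cT=\cP$, then $\Gamma\colon\cT\to\cT^{\dagger\dagger}$ is an equivalence.
\end{nprop}
\begin{proof}
We view $\cT^{\dagger\dagger}$ inside $\Ind\cT$ by Lemma \ref{lem:doubleDual}.
The forgetful functor to $\cT^U$ is $\iota^!$, and its left adjoint is $\iota_*$.
Apply Prop.~\ref{prop:sections}(1) to $\cT^\dagger$ and take opposites.
We find that $\cQ_0^{\dagger\dagger}=\iota_*\cQ_0^U$, that $\cP_0^{\dagger\dagger}$ and $\cP^{\dagger\dagger}$ are the preimages of $\cP_0^U$ and $\cP^U$ under $\iota^!$, and that $\iota^!\colon\cP_0^{\dagger\dagger}\to\cP_0^U$ is an equivalence.
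Now $\Gamma\iota_*=\iota_*$ and $\iota^!\Gamma=\iota^!$.
So $\Gamma$ maps $\cQ_0$ onto $\cQ_0^{\dagger\dagger}$ and $\cP_0$ onto $\cP_0^{\dagger\dagger}$.

Since $\Hom(\Gamma M,\Gamma N)=\Hom(\Gamma M,N)$, full faithfulness on $\cT^\pf$ amounts to
\[
\Hom(J\otimes M,N)=0
\]
for generators $M,N$.
This holds if $M$ or $N$ is a $K$-module, because $K\otimes J=0$.
In particular it holds if one of them lies in some $\cQ_i$.
If $M,N\in\cP$, consider the graded $S$-module $H=\bigoplus_j\Hom(M,N(j))$.
It vanishes in weights $j\ll0$, so
\[
H=\lim_r\,H\otimes_S(S/S_{\ge r}),
\]
where $S_{\ge r}$ is the ideal of elements of weight at least $r$.
Each term is a finite extension of $K$-modules.
Hence $\Hom(J\otimes M,N)=\Hom_S(J,H)=0$.
This proves the first claim, as a cone structure is determined by $\cP_0$ through $\cT_{\ge0}={}^\perp\cP_{<0}$.

Suppose that $\cT=\cP$, and let $N\in\cT^{\dagger\dagger}$.
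Then $\iota^!N$ is a retract of $\iota^!\iota_*\iota^!N$, which lies in $\iota^!\cP\subseteq\cP^U$.
So $N\in\cP^{\dagger\dagger}$, and both cones are perfect.
\end{proof}

In the next statement we regard $L^\perp$ as a space of coordinates on $V^*$.

\begin{ncor}\label{cor:baseChange}
For every cone $\cT$ over $V$ we have $(\cT^L)^\pf_-\cong((\cT^U)^\pf_-)_L$.
If $\cT$ is Lefschetz and $\cT=\cP$, then also $(\cT^L)_-\cong((\cT^U)_-)^{L^\perp}$.
\end{ncor}
\begin{proof}
Consider $\cT^L$ as a cone linear over $S/(L)$.
Lemma \ref{lem:transitive} gives
\[
(\cT^L)^{\dagger\dagger}\cong((\cT^\dagger)^{L^\perp})^\circ.
\]
The first claim now follows from Prop.~\ref{prop:inversion} for $\cT^L$ and Prop.~\ref{prop:sections}(1) for $\cT^\dagger$.

The perfect $S/(L)$-modules supported at the origin form the category $\Perf K_L\otimes_\sS\sS_0$.
So by Lemma \ref{lem:doubleDual}, the functor $\cT^L\to(\cT^L)^{\dagger\dagger}$ is obtained by applying $\Fun_\sS(\Perf K_L,-)$ to $\cT\to\cT^{\dagger\dagger}$.
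If $\cT=\cP$ it is therefore an equivalence, and Prop.~\ref{prop:sections}(2) for $\cT^\dagger$ gives the second claim.
\end{proof}

\subsection{The cone over $\cD$}\label{sec:towers}
Let $\cD$ be a category over $V$.
A \emph{tower} in $\cD$ is a diagram $M=(\cdots\to M^{i+1}\to M^i\to\cdots)$ whose maps are isomorphisms for $i\ll0$.
Write $M^{-\infty}$ for the stable value and $\gr^iM=\operatorname{cofib}(M^{i+1}\to M^i)$.
Towers are graded modules over a variable $t$.
They form a category over $V$ through the homomorphism $x_a\mapsto t^{d_a}x_a$, with twist $M(1)^i=M^{i-1}(1)$.
The functor $M\mapsto M^{-\infty}$ sets $t=1$, so it is $\sS$-linear.

For $E\in\cD$, let $\tau_iE$ be the tower equal to $E$ in positions $\le i$ and to $0$ elsewhere.
Then
\begin{equation}\label{eq:tau}
\begin{aligned}
\Hom(\tau_iE,M)&=\Hom(E,M^i),\\
\Hom(M,\tau_iE)&=\Hom(\operatorname{cofib}(M^{i+1}\to M^{-\infty}),E).
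\end{aligned}
\end{equation}

\begin{nlemma}\label{lem:towerHom}
Let $M,N$ be towers such that $\Hom(M^{i+1},\gr^iN)=0$ for $i\gg0$.
Then the fibre of $\Hom(M,N)\to\Hom(M^{-\infty},N^{-\infty})$ is an iterated extension of the objects $\Hom(M^{i+1},\gr^iN)[-1]$.
\end{nlemma}
\begin{proof}
Let $N_{(i)}$ agree with $N$ in positions $\le i$ and be constant in positions $\ge i$.
Then $N=\lim_iN_{(i)}$.
For $i\ll0$ the tower $N_{(i)}$ is constant, so $\Hom(M,N_{(i)})=\Hom(M^{-\infty},N^{-\infty})$.
The fibre of $N_{(i+1)}\to N_{(i)}$ equals $\gr^iN[-1]$ in positions $>i$ and $0$ elsewhere.
Maps from $M$ to this fibre are given by $\Hom(M^{i+1},\gr^iN)[-1]$.
\end{proof}

Let $\cA\subseteq\cD$ be left admissible, so that $\cD=\langle\cA,{}^\perp\!\cA\rangle$.
Call a tower \emph{reduced at $i$} if $M^{i+1}\in{}^\perp\!\cA(i)$.
Let $\cT(\cD,\cA)$ be the category of towers which have $\gr^iM\in\cA(i)$ for all $i$ and are reduced at all $i\gg0$.
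Let $\cT(\cD,\cA)_{\ge0}$ consist of those with $\gr^iM=0$ for $i<0$.
Any $M^j\in\cD$ can be continued to the left so as to be reduced at all $i\ge j$, by taking $M^{i+1}$ to be the component of $M^i$ in ${}^\perp\!\cA(i)$.

We say that a cone is \emph{positive} if it satisfies (L1) and $\cP_0\subseteq\cF_{-1}$.
In this case
\begin{equation}\label{eq:positive}
\cF_{j-1}=\langle\ldots,\cP_{j-2},\cP_{j-1},\cW_+(j)\rangle.
\end{equation}

\begin{nprop}\label{prop:towers}
The category $\cT=\cT(\cD,\cA)$ is a positive cone over $V$ with $\cP_0=\tau_0\cA$, and $M\mapsto M^{-\infty}$ induces $\cT_+\cong\cD$.
It is perfect if and only if the twists of $\cA$ generate $\cD$.

Conversely, every positive cone $\cT$ over $V$ is equivalent to $\cT(\cT_+,\cP_0)$.
\end{nprop}
\begin{proof}
Let $N\in\cT_{\ge0}$.
The map $N\to\tau_0\gr^0N$ has fibre in $\cT_{\ge1}$, so \eqref{eq:tau} gives $\cT_{\ge0}=\langle\tau_0\cA,\cT_{\ge1}\rangle$.
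Let $q\in\cT_{\ge0}$ be the tower which vanishes in positions $\le0$, has $q^1=\gr^0N[-1]$, and is reduced at all $i\ge1$.
By Lemma \ref{lem:towerHom}, $q$ is left orthogonal to $\cT_{\ge1}$.
So $\Hom(q,N)=\Hom(q,\tau_0\gr^0N)=\End(\gr^0N)$, and the identity gives a map $q\to N$ with cofibre in $\cT_{\ge1}$.
Thus $\cT$ is a cone, and $q^{-\infty}=0$ for all $q\in\cQ$.

Conversely, if $C\in\cT$ has $C^{-\infty}=0$, then Lemma \ref{lem:towerHom} shows that $C\in{}^\perp\cT_{\ge s}=\cQ_{<s}$ for $s\gg0$.
The same lemma shows that towers reduced at all $i\ge j$ lie in $\cF_{j-1}$.

Given $M\in\cT$, let $N$ agree with $M$ in positions $\le j$ and be reduced at all $i\ge j$.
Apply Lemma \ref{lem:towerHom} to the parts of these towers in positions $\ge j$, continued constantly to the right.
It shows that the identity of $M^j$ extends to a map $N\to M$.
The cofibre vanishes in positions $\le j$, so it lies in $\cQ\cap\cT_{\ge j}=\cQ_{\ge j}$.
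This proves (L1), and shows that $\cF_{j-1}$ consists exactly of the towers reduced at all $i\ge j$.
In particular $\cT$ is positive.
The functor $\cW_+\to\cD$ is essentially surjective, and it is fully faithful by Lemma \ref{lem:towerHom}.
Finally, $\cT$ is perfect if and only if $\cP$ generates $\cT_+$.

Now let $\cT$ be any positive cone.
Then $\cP_0$ is left admissible in $\cW_+\cong\cT_+$.
Consider towers $M$ in $\cT$ with $M^i\in\cT_{\ge i}$ and $\gr^iM\in\cP_i$.
By Lemma \ref{lem:towerHom}, the $\sS$-linear functor $M\mapsto M^{-\infty}$ from these to $\cT$ is an equivalence.
Its inverse sends $N$ to the tower of projections $N_{\ge i}$ for the decompositions $\langle\cP_{<i},\cT_{\ge i}\rangle$.
Projecting to $\cT_+$ gives an $\sS$-linear functor $\Phi$ from $\cT$ to towers in $\cT_+$.

If $N\in\cF_{j-1}$ and $i\ge j$, then positivity shows that $N_{\ge i+1}$ and $\cP_i$ both lie in $\cW_+(i)$.
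So $\Phi N$ is reduced at $i$.
Hence $\Phi$ lands in $\cT(\cT_+,\cP_0)$ and respects the decompositions \eqref{eq:positive}.
It commutes with the projections to $\cT_+$, so it is an equivalence on each component.
By Prop.~\ref{prop:windows}, maps from $\cP_i$ to later components are computed in $\cT_+$ on both sides.
So $\Phi$ is an equivalence on each $\cF_{j-1}$, and hence on $\cT$.
\end{proof}

\begin{nprop}\label{prop:structures}
Let $\cD$ have a Lefschetz structure.
Then $\cT=\cT(\cD,\cA_0)$ is a perfect, positive Lefschetz cone.
Its categories $\cA_i$ are the given ones, and $\cC\cong\cR$, $\cB_0=0$ and $\cB_{n+1}=\cQ_0$.
If $\cR=0$, then $\cT=\cP$.

Conversely, let $\cT$ be a perfect, positive Lefschetz cone with $\cB_{-1}=0$ and $\cA_{n+1}=0$.
Then $\cC$ and the $\cA_i$ form a Lefschetz structure on $\cT_+$.
\end{nprop}
\begin{proof}
For $0\le s<i$ we have $\cA_i(i-s)\subseteq\cA_{i-s}(i-s)\subseteq{}^\perp\!\cA_0$.
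Hence $\tau_i(\cA_i(i))\subseteq\cW_+\cap\cP_i$.
Let $\tilde\cR\subseteq\cW_+$ correspond to $\cR$, so that
\begin{equation}\label{eq:window}
\cW_+=\langle\tilde\cR,\tau_0\cA_0,\ldots,\tau_n(\cA_n(n))\rangle.
\end{equation}

By Def.~\ref{def:Lefschetz} we have $\langle\cR,\cA_0\rangle=\langle\cA_0,\cR(1)\rangle$, so projection to ${}^\perp\!\cA_0$ gives an equivalence $\cR\to\cR(1)$.
Thus $M\in\tilde\cR$ has $M^i\in\cR(i)\subseteq\cA_0(i)^\perp$ for all $i\ge0$, and \eqref{eq:tau} gives $\tilde\cR\subseteq\cG_{-1}$.
For the same reason, $M\mapsto M_{\ge1}$ is an equivalence $\tilde\cR\to\tilde\cR(1)$, so
\begin{equation}\label{eq:rotation}
\langle\tilde\cR,\cP_0\rangle=\langle\cP_0,\tilde\cR(1)\rangle.
\end{equation}

By \eqref{eq:positive} and \eqref{eq:window}, the category $\cF_{-1}$ is generated by $\tilde\cR$, the $\cP_t$ with $t<0$, and subcategories of $\cP_0,\ldots,\cP_n$.
By \eqref{eq:rotation} we may replace $\tilde\cR$ here with $\tilde\cR(-s)\subseteq\cG_{-s-1}$, for any $s\ge0$.
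This proves (L2) for $i=-1$, and twisting gives it for all $i$.
Comparing \eqref{eq:window} with Prop.~\ref{prop:windows} identifies the $\cA_i$ and shows that $\cC=\tilde\cR$.
The same generators show that $\cQ_0\subseteq\cF_0\subseteq\cG_{n+1}$, and that $\cT=\cP$ if $\cR=0$.

If $q\in\cB_0$, then $q_{\ge1}\in\cT_{\ge1}\cap\cF_0\cap\cG_0=\cC(1)$.
By \eqref{eq:rotation} we get $q\in\cW_+\cap\cQ=0$.

For the converse, Prop.~\ref{prop:windows} gives the first decomposition in Def.~\ref{def:Lefschetz}, and also $\cW_-=\cC$.
Therefore
\[
\langle\cC,\cP_0\rangle=\cT_{\ge0}\cap\cG_0=\langle\cP_0,\cC(1)\rangle.
\]
This category lies in $\cW_+$, which gives the second decomposition.
The twists of $\cA_0=\cP_0$ generate $\cT_+$ because $\cT$ is perfect.
\end{proof}

\subsection{The decompositions of $\cD_{L^\perp}$ and $\cD^\vee_L$}
Let $\cT=\cT(\cD,\cA_0)$.
We define the \emph{HP dual} of $\cD$ to be
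\[
\cD^\vee=(\cT^U)^\pf_-,
\]
so that $\cD^\dagger=(\cT^\dagger)^\pf_+$.
The \emph{coherent HP dual} is $(\cT^U)_-$.

\begin{proof}[Proof of Thm.~\ref{thm:fundamental}]
The categories $\cB_m$ of the cone $\cT$ have the stated properties, by Props.~\ref{prop:windows} and \ref{prop:structures}.
By Prop.~\ref{prop:sections} and Cor.~\ref{cor:baseChange}, the cone $(\cT^L)^\pf$ is Lefschetz, with phases $\cD_{L^\perp}$ and $\cD^\vee_L$.
Apply Prop.~\ref{prop:windows} to this cone, and let $\cC_L$ be the intersection of its windows.

The other components of the positive phase are $\cA_i^L(i)=\iota^*\cA_{l+i}(l+i)$ for $i\ge0$.
Those of the negative phase are $\cB^L_{-i-1}(i)\cong\cB_{l-1-i}(-i\cM)$ for $i\ge0$.
This gives the two decompositions.
The description of $\cC_L$ follows from
\[
\cW_+^L\cap\cW_-^L=\iota_*^{-1}(\cW_+\cap\cG_{l-1})
\]
and \eqref{eq:window}.

If $\cR=0$, then $\cT=\cP$.
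By Prop.~\ref{prop:sections}(2) and Cor.~\ref{cor:baseChange}, the phases of $\cT^L$ are then the coherent base changes of $\cD$ and of its coherent dual.
The same argument applies with $\cT^L$ in place of $(\cT^L)^\pf$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:duality}]
By Prop.~\ref{prop:sections}(3), the perfect Lefschetz cone $(\cT^\dagger)^\pf$ has
\[
\cA_i^\dagger\cong\cB_{v-1-i}^\op,\qquad\cB_m^\dagger\cong\cA_{v-1-m}^\op.
\]
Since $n+1\le v-1$, we have $\cB_{v-1}=\cQ_0$, so this cone is positive.
Also $\cB_{-1}^\dagger\cong\cA_v^\op=0$ and $\cA_{v-1}^\dagger\cong\cB_0^\op=0$.
By Prop.~\ref{prop:structures}, we get a moderate Lefschetz structure on $\cD^\dagger$, and by Prop.~\ref{prop:towers} its cone is $(\cT^\dagger)^\pf$.
Repeating the argument, the cone of $\cD^{\dagger\dagger}$ is $(\cT^{\dagger\dagger})^\pf$.
This is equivalent to $\cT$ by Prop.~\ref{prop:inversion}, which proves the duality.

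The residual category of $\cD^\dagger$ is $\cC_U^\op$.
Thm.~\ref{thm:fundamental} for $L=U$ shows that $\cC_U$ is the base locus of $\cD$.
For $L=0$ it shows that the base locus of $\cD^\vee$ is $\cC_0=\cR$.
\end{proof}

\subsection{Joins}
Let $\cT'$ and $\cT''$ be cones.
For subcategories $\cE'$ and $\cE''$, write $\cE'\boxtimes\cE''$ for the subcategory of $\cT=\cT'\otimes\cT''$ generated by products of their objects.
Put $\cT_{\ge0}=\cT'_{\ge0}\boxtimes\cT''_{\ge0}$.

\begin{nprop}\label{prop:tensor}
The category $\cT$ is a cone with $\cP_0=\cP'_0\boxtimes\cP''_0\cong\cP'_0\otimes_B\cP''_0$, and similarly for $\cQ_0$.
If $\cT'$ and $\cT''$ are Lefschetz, then so is $\cT$, and
\[
\cA_k=\langle\cA'_i\boxtimes\cA''_j\rangle_{i+j=k-1},\qquad
\cB_m=\langle\cB'_i\boxtimes\cB''_j\rangle_{i+j=m}.
\]
\end{nprop}
\begin{proof}
Twists can be moved between the factors, so $\cT'_{\ge s}\boxtimes\cT''_{\ge t}$ depends only on $s+t$.
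The same holds for $\cP$, $\cQ$, $\cF$ and $\cG$.
Decomposing both factors shows that $\cT_{\ge0}$ is generated by $\cT_{\ge1}$ together with either $\cP'_0\boxtimes\cP''_0$ or $\cQ'_0\boxtimes\cQ''_0$.
These are respectively right and left orthogonal to $\cT_{\ge1}$, because one factor in each summand of \eqref{eq:Kunneth} vanishes.
For maps within either of them, only the summand $e=0$ survives.
This proves the first claim.
Formula \eqref{eq:Kunneth} also gives $\cF'_s\boxtimes\cF''_t\subseteq\cF_{s+t}$ and $\cG'_s\boxtimes\cG''_t\subseteq\cG_{s+t}$.

Suppose both factors are Lefschetz.
By \eqref{eq:L1}, the categories $\cF'_i\boxtimes\cF''_0$ exhaust $\cT$, and each is generated by $\cQ_i$ and the previous one.
So (L1) holds and $\cF_i=\cF'_i\boxtimes\cF''_0$.
Put
\begin{align*}
\cH_j&=\langle(\cF'_0\cap\cG'_s)\boxtimes(\cF''_0\cap\cG''_t)\rangle_{s+t=j}\subseteq\cF_0\cap\cG_j,\\
\cK_j&=\langle(\cF'_0\cap\cP'_s)\boxtimes(\cF''_0\cap\cP''_t)\rangle_{s+t=j}\subseteq\cF_0\cap\cP_j.
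\end{align*}
By \eqref{eq:L2} for the factors, $\cF_0=\bigcup_j\cH_j$ and $\cH_j=\langle\cH_{j-1},\cK_j\rangle$.
So (L2) holds and $\cK_j=\cF_0\cap\cP_j=\cA_{j-1}(j)$.
This is the formula for $\cA_k$, and passing to opposite cones gives the formula for $\cB_m$.
\end{proof}

Define $\cT'*\cT''=(\cT'\otimes\cT'')^\pf$.
This depends only on the perfect parts of the factors.

\begin{nlemma}\label{lem:joinDual}
For cones over $V'$ and $V''$, we have $((\cT'*\cT'')^\dagger)^\pf\cong\cT'^\dagger*\cT''^\dagger$ over $V'^*\oplus V''^*$.
\end{nlemma}
\begin{proof}
We apply Lemma \ref{lem:perfectParts} to the functor \eqref{eq:exterior}, which commutes with $\iota_*$, $\iota^*$ and $\iota^!$.
The conditions on $\cT_{\ge0}$, $\cP_0$ and $\cQ_0$ follow from Props.~\ref{prop:sections}(1) and \ref{prop:tensor}.
On each side, $\cP$ is generated by objects in the image of $\iota^!$, which is also the image of $\iota^*$.
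By adjunction, maps to or from these objects are computed in $\cT'\otimes\cT''$, and so are preserved.
\end{proof}

\begin{nlemma}\label{lem:fibreProduct}
Let $\cT'$ and $\cT''$ be perfect cones over $V$ whose positive phases have zero base locus.
Then the base change of $(\cT'*\cT'')_+$ to the diagonal is $\cT'_+\otimes_\sS\cT''_+$.
\end{nlemma}
\begin{proof}
The base change in question is the subcategory generated by $\cP'\boxtimes\cP''$ in
\[
(\cT'\otimes_\sS\cT'')/(\cQ'\boxtimes\cQ'').
\]
Let $q\in\cQ'_i$ and $N\in\cT''$.
As $q$ is a $K$-module, it is a retract of $K\otimes q$.
So $q\boxtimes N$ is a retract of $q\boxtimes(K\otimes N)$, and $K\otimes N\in\cQ''$ by hypothesis.
Thus $\cQ'\boxtimes\cT''$ vanishes in the quotient, and by symmetry so does $\cT'\boxtimes\cQ''$.
The quotient is therefore $\cT'_+\otimes_\sS\cT''_+$.
It is generated by $\cP'\boxtimes\cP''$, since the cones are perfect.
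\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:nonlinear}]
Let $\cT'$ and $\cT''$ be the cones over $\cD'$ and $\cD''$, and put $\cJ=(\cT'*\cT'')_+$.
By Prop.~\ref{prop:tensor}, the perfect Lefschetz cone $\cT'*\cT''$ has $\cA_0=\cP_0$, $\cB_{-1}=0$ and $\cA_k=0$ for $k\gg0$.
By Props.~\ref{prop:structures} and \ref{prop:towers}, it is the cone of a Lefschetz structure on $\cJ$ with the stated components.
Lemma \ref{lem:joinDual} gives $\cJ^\dagger\cong(\cT'^\dagger*\cT''^\dagger)_+$.
In the moderate case this is $\cD'^\dagger*\cD''^\dagger$, by the proof of Thm.~\ref{thm:duality}.

Now let $V'=V''$, and apply Thm.~\ref{thm:fundamental} to $\cJ$ and the subbundle $L$ spanned by the $x'_a-x''_a$.
Then $l=v$ and $\cJ_{L^\perp}=\cD'\cap\cD''$, while $\cJ^\vee_L$ is cut out by the $y'_a+y''_a$.
If $\cR'=\cR''=0$, then $\cD'^\vee$ and $\cD''^\vee$ have zero base locus, by Thm.~\ref{thm:fundamental} for the zero subbundle.
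Lemma \ref{lem:fibreProduct}, applied to $(\cT'^\dagger)^\pf$ and $(-1)^*(\cT''^\dagger)^\pf$, identifies $\cJ^\vee_L$ with the stated tensor product.
The last claim is Lemma \ref{lem:fibreProduct} for $\cT'$ and $\cT''$.
\end{proof}

\subsection{Dropping the Lefschetz condition}\label{sec:noLefschetz}
Let $\cA_0\subseteq\cD$ be any left admissible subcategory whose twists generate $\cD$.
The perfect cone $\cT=\cT(\cD,\cA_0)$ and the dual $\cD^\vee$ are still defined.
The phases of $(\cT^L)^\pf$ are still $\cD_{L^\perp}$ and $\cD_L^\vee$, and we let $\cC_L$ be the intersection of its windows.
By Prop.~\ref{prop:inversion}, the dual cone determines $\cD$, with no Lefschetz or moderateness assumption.
For the fundamental theorem the situation is as follows.

\begin{nprop}\leavevmode
\begin{enumerate}
\item If $L\ne0$, there is a category $\cE$ with a semiorthogonal decomposition into $l-1$ copies of $\cA_0$ and one copy of $\cD_{L^\perp}$, and an endofunctor $\rho$ of $\cE$, such that
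\[
\cD^\vee_L\cong\operatorname{colim}(\cE\xrightarrow{\rho}\cE\xrightarrow{\rho}\cdots).
\]
\item A chain $\cA_0\supseteq\cdots\supseteq\cA_n$ belongs to a Lefschetz structure if and only if there is a semiorthogonal decomposition $\cD=\langle\cC_0,\cA_0,\ldots,\cA_n(n)\rangle$ and the functor $\cC_0\to\cD^\vee_0$ is an equivalence.
\end{enumerate}
\end{nprop}
\begin{proof}
(1) Work in the cone $(\cT^L)^\pf$.
By Prop.~\ref{prop:sections}(2) and \eqref{eq:Koszul}, it satisfies (L1) and $\cP_0\subseteq\cF_{l-1}$.
So $\cF_{l-2}=\langle\cP_{<0},\cE\rangle$, where $\cE=\langle\cQ_{l-2},\ldots,\cQ_0,\cW_+\rangle$.
Quotients commute with filtered colimits, so the negative phase is the colimit over $j$ of $\cF_{j+l-2}/\cP_{<j}\cong\cE(j)$.
After untwisting, the transition functor is $\rho(M)=M_{\ge1}(-1)$.

(2) One direction is Thm.~\ref{thm:fundamental}.
For the other, note that $\cP_0\subseteq\cF_0\cap\cG_0$ in $\cT$.
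So $M\mapsto M_{\ge1}$ maps $\cC_0$ to $\cC_0(1)$, and it commutes with the projections to $\cT_-=\cD^\vee_0$.
Both projections are equivalences, so this functor is one too.
Hence $\langle\cC_0,\cP_0\rangle=\langle\cP_0,\cC_0(1)\rangle$ inside $\cW_+$, and Def.~\ref{def:Lefschetz} holds with $\cR=\cC_0$.
\end{proof}

\section{Different notions of HP dual}
Assume that $d_a=1$ and $e_a=0$ for all $a$, and that $\cR=0$.
Shifting the weight $j$ part of every module by $2j$ puts the coordinates $y_a$ in degree $0$.
As $\cD^\vee$ has zero base locus, it is then linear over $P=\PP V^\vee$.

Write $\cD_P=\cD\otimes_B\Perf P$, and let $L\subseteq V^\vee\otimes\cO_P$ be the tautological line bundle.
The category $(\cD_P)_{L^\perp}$ is the universal hyperplane section of $\cD$.
The next result shows that our dual agrees with that of Kuznetsov and Perry \cite[Def.~7.1]{Per} whenever theirs is defined.

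\begin{nprop}\label{prop:comparison}
There is a $P$-linear equivalence
\[
\cD^\vee\cong\{E\in(\cD_P)_{L^\perp}\mid\iota_*E\in\cA_0\otimes_B\Perf P\}.
\]
\end{nprop}
\begin{proof}
Let $\cT$ be the cone over $\cD$.
Base change preserves semiorthogonal decompositions, so $\cT_P$ is a positive cone, and by Prop.~\ref{prop:towers} it is the cone over $\cD_P$.
Lemma \ref{lem:perfectParts} applies to $(\cT^U)_P\to(\cT_P)^U$ for the same reasons as in Lemma \ref{lem:joinDual}.
Hence $(\cD_P)^\vee\cong(\cD^\vee)_P$ over $P\times_BP$.
The category $(\cD_P)^\vee_L$ is its base change to the diagonal, which is $\cD^\vee$.
By Thm.~\ref{thm:fundamental} over the base $P$, with $l=1$, this category is also $\cC_L$, which is the right hand side.
\end{proof}

\begin{nremark}
The following dictionary with \cite{Ren} is not used in the proofs.
For $\cD\subseteq D^b(X)$ and $\cR=0$, our towers are finite, and are the Rees modules describing $\Gm$-equivariant complexes on the total space of $\cL^\vee$.
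Under Koszul duality, $K_L$-modules there correspond to matrix factorisations on Rennemo's LG model $(\mathcal Z,W)$.
The cone $\cT^L$ corresponds to his category $\cW(\langle\cA_0(i)\rangle_{i\in\ZZ})$, and its windows to his $\cW(\mathcal S_\pm)$.
\end{nremark}

\end{document}
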